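\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amscd}
\usepackage[T1]{fontenc}

\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\N{\mathbb{N}}
\def\TC{\overline{\mathrm{TC}}}
\def\P{\mathrm{P}}
\def\CP{\mathbb{C}\mathrm{P}}
\def\m{\mathfrak{m}}
\def\q{\mathfrak{q}}
\DeclareMathOperator{\Imm}{Imm}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Biequivariant maps and lens spaces]{Asymptotically sharp bounds for biequivariant maps and the topological complexity of lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
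Gonz\'alez and Z\'arate conjectured in 2006 a lower bound for the topological complexity of $2^e$-torsion lens spaces which extends Davis's strong nonimmersion theorem. We prove the conjecture in its whole range by a calculation in Brown-Peterson theory. We then use stable cohomotopy Euler classes to show that, for each fixed $e$, the bound is asymptotically sharp in almost all dimensions. In particular, the immersion dimension of real projective $n$-space is $2n-6\alpha(n)+O(\log\log n)$ for $n$ in a set of density one, where $\alpha(n)$ is the binary digit sum.
\end{abstract}

\maketitle
\tableofcontents

\section{Motion planning in 2-torsion lens spaces}\label{intro}

Farber's topological complexity~\cite{F} counts the continuous rules needed to steer a mechanical system between arbitrary states. For a space $X$ of states, $\TC(X)$ is the least $k$ such that $X\times X$ is covered by $k+1$ open sets, on each of which a path joining the two coordinates can be chosen continuously. The invariant is hard to compute even for familiar manifolds. By~\cite{FTY}, for real projective spaces it is the Euclidean immersion dimension:
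\begin{equation}\label{TCImm}
\TC(\P^n)=\Imm(\P^n),\qquad n\neq1,3,7.
\end{equation}
For the lens space $L^{2n+1}(2^e)=S^{2n+1}/\Z_{2^e}$, the role of immersions is played by the following maps.

\begin{definition}
A map $\mu\colon S^{2i+1}\times S^{2j+1}\to S^{2k+1}$ is $\Z_{2^e}$-biequivariant if $\mu(\omega u,v)=\omega\mu(u,v)=\mu(u,\omega v)$ for all $2^e$-th roots of unity $\omega$. We write $b(n,e)$ for the least $k$ admitting such a map with $i=j=n$.
\end{definition}

The function $b$ is nondecreasing in both variables, and multiplication of complex polynomials shows $b(n,e)\le2n$. Gonz\'alez~\cite{G} proved (see also the appendix of~\cite{GVW}) that
\begin{equation}\label{TCb}
2b(n,e)\le\TC(L^{2n+1}(2^e))\le2b(n,e)+1.
\end{equation}

Write $\alpha(m)$ for the binary digit sum of $m$, and $\nu(m)$ for its 2-adic valuation. Our first result was conjectured by Gonz\'alez and Z\'arate~\cite{GZ}; it is Conjecture~1.2 of~\cite{GVW}.

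\begin{theorem}\label{lower}
$b(m+\alpha(m)-e,e)\ge2m-\alpha(m)+e-1$ whenever $1\le e\le\alpha(m)$.
\end{theorem}

\begin{corollary}
$\TC(L^{2(m+\alpha(m)-e)+1}(2^e))\ge4m-2\alpha(m)+2e-2$ whenever $1\le e\le\alpha(m)$.
\end{corollary}

The case $e=1$ comes from Davis's nonimmersion theorem~\cite{D84}, the case $e=\alpha(m)$ is in~\cite{G}, and many cases with $e=2$ are in~\cite{GZ}. The main theorem of Gonz\'alez, Velasco and Wilson~\cite{GVW} is the case $e=\alpha(m)-1$. Davis~\cite{D14} extended their $K$-theoretic method to $\alpha(m)<2e$, with a loss that is exponential in $\alpha(m)-e$; the appendix has a comparison. For odd primes $p$, Minowa~\cite{Min} has recently obtained Brown-Peterson lower bounds for mod $p$ lens spaces.

\medskip
Much less is known about upper bounds. For a typical $n$, Davis's theorem bounds $\Imm(\P^n)$ from below by about $2n-6\alpha(n)$, while Milgram's immersions~\cite{Mil} bound it from above by about $2n-\alpha(n)$. Finding the true coefficient of $\alpha(n)$ is singled out in~\cite[Section~1]{GVW} as a major open problem. Our second result shows that the lower bound has the right coefficient, for every fixed $e$.

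\begin{theorem}\label{upper}
For each $e\ge1$ there is a constant $c=c(e)$ with the following property. Let $n,s\ge0$ be integers such that $\alpha(m)\ge s$ for all $m\ge0$ with $|m-n|\le cs$. Then
$$b(n,e)\le2n-3s+c.$$
\end{theorem}

\begin{corollary}\label{sharp}
Fix $e\ge1$ and let $c=c(e)$.
\begin{itemize}
\item[(a)] If $\alpha(m)\ge e$ and $2^{\nu(m)}>(c+1)\alpha(m)$, then Theorem~\ref{lower} is sharp up to an additive constant: $b(m+\alpha(m)-e,e)\le2m-\alpha(m)+c$.
\item[(b)] For $n$ in a set of natural density one,
\begin{align*}
b(n,e)&=2n-3\alpha(n)+O(\log\log n),\\
\TC(L^{2n+1}(2^e))&=4n-6\alpha(n)+O(\log\log n),\\
\Imm(\P^n)&=2n-6\alpha(n)+O(\log\log n).
\end{align*}
\end{itemize}
\end{corollary}

\begin{remark}
Since $\alpha(n)\sim\frac12\log_2n$ for almost all $n$, the error in (b) can be read as $O(\log\alpha(n))$. An exceptional set is unavoidable: James~\cite{J} showed $\Imm(\P^n)\ge2n-2\alpha(n)-O(1)$ for $n=2^k-1$. We do not estimate $c(e)$, and we make no claim of sharpness when $e$ grows with $\alpha(m)$.
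\end{remark}

Theorem~\ref{lower} is proved in Sections~\ref{BP}--\ref{pflower}. Theorem~\ref{upper} is proved, independently, in Sections~\ref{euler}--\ref{pfupper}.

\section{On the additive structure of $BP_*(\Z_{2^e}\times\Z_{2^e})$}\label{BP}

Let $R=\Z_{(2)}[v_1,v_2,\ldots]$ be the coefficient ring of 2-primary Brown-Peterson theory. Write $[k](T)$ for the $k$-series of its formal group law, and $x\ominus y$ for the formal difference, which is a unit multiple of $x-y$. Modulo 2, $[2](T)$ is a series in $T^2$. The coefficients of $T^2$ and $T^4$ in $[2](T)$ can be taken as the generators $v_1$ and $v_2$. Thus $[2](T)=T\phi(T)$ with
\begin{equation}\label{phi}
\phi(T)=2+v_1T+2\kappa v_1^2T^2+v_2T^3+\cdots,\qquad\kappa\in\Z_{(2)}.
\end{equation}
Put $\phi_j(T)=\phi([2^j](T))$ and $f_e(T)=[2^e](T)/T=\phi_0(T)\cdots\phi_{e-1}(T)$.

Let $A=R[[x,y]]$, $\m=(x,y)$ and $z=x-y$. Let $F$ be the free $R$-module on symbols $[i,j]$ with $i,j\ge0$. It is an $A$-module through $x[i,j]=[i-1,j]$ and $y[i,j]=[i,j-1]$, where a symbol with a negative entry is zero. The span $F_d$ of the symbols with $i+j\le d$ is killed by $\m^{d+1}$. We study
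$$M_e=F/(f_e(x),f_e(y))F.$$
This is the tensor square of the reduced $BP$-homology of $B\Z_{2^e}$, with toral class $[0,0]$, although only the presentation will be used.

\begin{theorem}\label{order}
For $e\ge1$ and $t\ge0$, the class $[2t,t]$ has order $2^{e+t}$ in $M_e$.
\end{theorem}

This determines all integral linear relations among the symbols of a given degree. Let $V_d$ be the $\Z_{(2)}$-span of the $[i,j]$ with $i+j=d$. It is dual to the space of forms of degree $d$ in $\Z_{(2)}[x,y]$ under the pairing given by $P\xi=\langle P,\xi\rangle[0,0]$.

\begin{theorem}\label{criterion}
An element $\xi\in V_d$ vanishes in $M_e$ if and only if
$$\langle x^py^qz^r,\xi\rangle\equiv0\bmod 2^{e+\min(p,q,r)}\quad\text{whenever }p+q+r=d.$$
\end{theorem}

\begin{remark}
For $e=1$, calculations of this kind and their use for Euler classes go back to Astey~\cite{Ast} and Davis~\cite{D84}. The plan of extending them to $e>1$ is due to Gonz\'alez~\cite{G03} and Gonz\'alez--Z\'arate~\cite{GZ}. We do not need a full description of $M_e$. A cancellation principle (Proposition~\ref{cancel}) lets us descend from $M_e$ to $M_1$.
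\end{remark}

We close this section with three lemmas for the proofs. Call $\ell\in\m$ a \emph{coordinate} if its linear part has integer coefficients, not both even. The mod 2 reduction of the linear part is the \emph{direction} of $\ell$.

\begin{lemma}\label{onto}
A product of coordinates acts surjectively on $F$. If $\Pi_0$ and $\Pi_1$ are products of coordinates of directions $y$ and $x+y$ respectively, then $\Pi_1$ acts surjectively on the kernel of $\Pi_0$ in $F$.
\end{lemma}

\begin{proof}
The module $F$ is $\varinjlim\mathrm{Hom}_R(A/\m^d,R)$, with $[i,j]$ dual to $x^iy^j$. If $\ell,\ell'$ are coordinates of different directions, then $A=R[[\ell,\ell']]$, so $F$ has the same description in terms of $\ell,\ell'$ as in terms of $x,y$. Hence $\ell$ is onto on $F$, and $\ell'$ is onto on $\ker\ell$. The exact sequences $0\to\ker\ell\to\ker(\ell\Pi)\to\ker\Pi\to0$ extend this to products.
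\end{proof}

\begin{lemma}\label{edge}
Let $w\in\{x,y,z\}$. An element of $M_e$ killed by $w^{r+1}$ is killed by $2^{e+r}$.
\end{lemma}

\begin{proof}
We may replace $z$ by $x\ominus y$. Then $f_e(w)$ kills $M_e$ in all three cases, since $wf_e(w)$ lies in $([2^e](x),[2^e](y))$ and $w$ is onto. Next, $f_e(T)\in(2,T)^e$ has constant term $2^e$, so $f_e(T)=2^eu(T/2)$ with $u\in1+TR[[T]]$. The series $2^ru(T/2)^{-1}$ is integral through degree $r$. Therefore $2^{e+r}\in(f_e(T),T^{r+1})$.
\end{proof}

Set $\q=(v_1)+\m^2$ and $\beta(x,y)=(\phi(x)-\phi(y))/(x-y)$. By~(\ref{phi}),
\begin{equation}\label{beta}
\beta(w,w')\in A^\times\cdot(v_1+\m^2)\quad\text{for all }w,w'\in\m.
\end{equation}

\begin{lemma}\label{M1}
Each element of $\q$ acts on $M_1$ as some element of $\m^2$, and $2$ acts as some $\pi\in v_2xy(x+y)+\m^4$. Moreover $\pi^t[2t,t]=v_2^t[0,0]\ne0$ in $M_1$ for all $t\ge0$.
\end{lemma}

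\begin{proof}
Since $x-y$ is onto, $M_1=F/(\phi(x),\beta)F$ with $\beta=\beta(x,y)$. The first assertion follows from~(\ref{beta}). The second then follows from
$$\phi(x)-x\beta\equiv2-2\kappa v_1^2xy-v_2xy(x+y)\bmod\m^4.$$
The pair $(\phi(x),\beta)$ acts on each $F_d/F_{d-1}$ as the regular sequence $(2,v_1)$. Hence $F_0/(2,v_1)F_0$ embeds in $M_1$, which gives the last assertion.
\end{proof}

\section{Proof of Theorem~\ref{order}}

\begin{proposition}\label{cancel}
Let $e\ge2$ and $\xi\in F$. If $\phi_{e-1}(x)\xi$ vanishes in $M_e$, then $\xi$ vanishes in $M_{e-1}$.
\end{proposition}

\begin{proof}
Write $U=\phi_{e-1}(x)$, $U'=\phi_{e-1}(y)$, $f=f_{e-1}(x)$, $g=f_{e-1}(y)$ and $h=2^{e-1}$. We first factor $g$ and $U'$ modulo $U$.

The ring $\bar R=R[[x]]/(U)$ has no 2-torsion, because $U$ is nonzero in the domain $R[[x]]/2$. In $\bar R$ we have $[2h](x)=0$, and $[h](x)$ divides 2. If $k\not\equiv k'\bmod 2h$, then $[k](x)-[k'](x)$ divides $[h](x)$, so it is not a zero divisor in $\bar R$. It follows that, for $0<k<2h$, the element $[k](x)\in\bar R$ is a root of $g$ if $k$ is even and a root of $U'$ if $k$ is odd. These roots can be divided out one at a time. Thus
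$$g\equiv\Pi_0G_0,\qquad U'\equiv\Pi_1G_1\pmod U,$$
where $G_0,G_1\in A$, and $\Pi_i$ is the product of the $y-[k](x)$ with $0<k<2h$ and $k\equiv i\bmod2$.

Set $x=0$ and reduce modulo 2. The lowest terms of $g$ and $U'$ become $(v_1y)^{h-1}$ and $(v_1y)^h$, so the constant terms of $G_0$ and $G_1$ are $v_1^{h-1}$ and $v_1^h$ modulo 2. As $U$ acts by 2 on each $F_d/F_{d-1}$, it is injective on $F$, and the induced filtration of $F/UF$ has $R/2$-free quotients. Therefore $G_0$ and $G_1$ act injectively on $F/UF$.

Now suppose $U\xi=fU\zeta+gU'\eta$. Replacing $\xi$ by $\xi-f\zeta$, we may assume $U\xi=gU'\eta$. Then $\Pi_0\Pi_1\eta\in UF$. By Lemma~\ref{onto}, $\eta$ is congruent modulo $UF$ to some $\eta'$ killed by $\Pi_0\Pi_1$, and $\Pi_1\eta'=\Pi_1\eta_0$ for some $\eta_0$ killed by $\Pi_0$. Put $\eta_1=\eta-\eta_0$, so that $\Pi_1\eta_1\in UF$. We obtain
$$g\eta_0=U\zeta_0,\qquad U'\eta_1=U\zeta_1$$
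for some $\zeta_0,\zeta_1\in F$. Cancelling $U$ gives $\xi=U'\zeta_0+g\zeta_1$. Finally $U'\equiv2\equiv U$ modulo $(f,g)$. Hence, modulo $(f,g)F$, we have $\xi\equiv U\zeta_0=g\eta_0\equiv0$.
\end{proof}

To use the proposition we must trade powers of 2 for the series $\phi_j(x)$. Modulo 2 we have $\phi(w)\in w\q$, and so $[2](w)\in w^2\q$, for every $w\in\m$. Consequently, for $j\ge1$,
\begin{equation}\label{sj}
\phi_j(x)=u_j(2-s_j),\quad u_j\in1+\m,\quad s_1\in x^2\q^2,\quad s_j\in x^4\q^2\ \ (j\ge2).
\end{equation}

\begin{lemma}\label{level2}
Let $\mathfrak n=(2)+x^2\q^2$. For $t\ge2$ we have $\mathfrak n^tF_{3t}\subset(\phi_1(x),f_2(y))F$.
\end{lemma}

\begin{proof}
Let $\mathfrak a\subset A$ be the annihilator of $F/(\phi_1(x),f_2(y))F$. Put $\bar x=[2](x)$, $\bar y=[2](y)$ and $w=y\ominus x$. Modulo $\phi_1(x)=\phi(\bar x)$ we have $\phi(T)\equiv(T-\bar x)\beta(T,\bar x)$. Also $\bar y-\bar x$ is a unit multiple of $w\phi(w)$. So $f_2(y)=\phi(y)\phi(\bar y)$ is congruent to a unit multiple of
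$$(y-\bar x)\,w\,(w-\bar x)\cdot\beta(y,\bar x)\,\beta(\bar y,\bar x)\,\beta(w,\bar x).$$
The first three factors are coordinates, so the product of the last three lies in $\mathfrak a$. By~(\ref{beta}) this gives $\q^3\subset\mathfrak a+\m^2\q^2$, and by iteration $\q^{k+2}\subset\mathfrak a+\m^{2k}$. Since $2-s_1\in\mathfrak a$, we get
$$\mathfrak n^t\subset\mathfrak a+x^{2t}\q^{2t}\subset\mathfrak a+\m^{6t-4}.$$
For $t\ge2$ we have $6t-4>3t$, so $\m^{6t-4}$ kills $F_{3t}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{order}]
By Lemma~\ref{edge} it suffices to show $2^{e-1+t}[2t,t]\ne0$. For $e=1$ this is Lemma~\ref{M1}. For $t=0$ it follows on setting all $v_i$ equal to zero. Assume $e\ge2$ and $t\ge1$.

Put $\Psi=\phi_2(x)\cdots\phi_{e-1}(x)$, an empty product if $e=2$. Let $M'\subset M_e$ be the image of $\Psi\cdot(\phi_1(x),f_2(y))F$. Repeated use of Proposition~\ref{cancel} shows that
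$$\theta\colon M'\to M_1,\qquad\theta\big(\Psi\cdot(\phi_1(x)\xi+f_2(y)\eta)\big)=\xi$$
is a well-defined $A$-linear map. We claim that
\begin{equation}\label{claim}
2^{e-1+t}\xi\in M'\quad\text{and}\quad\theta(2^{e-1+t}\xi)=\pi^t\xi\qquad\text{for all }\xi\in F_{3t}.
\end{equation}
In view of Lemma~\ref{M1}, the case $\xi=[2t,t]$ proves the theorem.

Let $t=1$. By~(\ref{sj}) we have $2^e\equiv\Psi\phi_1(x)\,u\,(2+s_1)$ modulo $x^4$, for some $u\in1+\m$. So $2^e\xi\in M'$ and $\theta(2^e\xi)=u(2+s_1)\xi$. By Lemma~\ref{M1}, $u(2+s_1)$ acts on $M_1$ as an element of $\pi+\m^4$. This gives~(\ref{claim}) for $t=1$.

Let $t\ge2$. Expand $2^{e-2+t}/\Psi=2^t\prod_{j\ge2}u_j^{-1}(1-s_j/2)^{-1}$ in powers of the $s_j$. The terms of total degree at most $t$ lie in $\mathfrak n^t$, and the others are divisible by $x^{4t+4}$. Thus $2^{e-2+t}\xi\in\Psi\,\mathfrak n^t\xi$, so this class lies in $M'$ by Lemma~\ref{level2}. Using linearity of $\theta$, and induction applied to $\pi\xi\in F_{3t-3}$, we find
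$$\theta(2^{e-1+t}\xi)=\pi\,\theta(2^{e-2+t}\xi)=\theta(2^{e-2+t}\pi\xi)=\pi^t\xi.\qedhere$$
\end{proof}

\section{Proofs of Theorems~\ref{criterion} and~\ref{lower}}\label{pflower}

\begin{proof}[Proof of Theorem~\ref{criterion}]
The kernel $K_d$ of $V_d\to M_e$ has finite index, by Lemma~\ref{edge}. Let $K_d^*$ be its dual lattice among rational forms of degree $d$. Let $\Lambda_d$ be the $\Z_{(2)}$-span of the forms $x^py^qz^r/2^{e+\min(p,q,r)}$ of degree $d$. We must show $K_d^*=\Lambda_d$.

Let $w,w'$ be any two of $x,y,z$. In the basis of $V_d$ dual to the monomials in $w,w'$, the element dual to $w^r(w')^{d-r}$ is killed by $w^{r+1}$. By Lemma~\ref{edge}, each $P\in K_d^*$ therefore has the following property: for all such $w,w'$ and $r$, the coefficient of $w^r(w')^{d-r}$ lies in $2^{-e-r}\Z_{(2)}$. Elements of $\Lambda_d$ have the same property. Suppose that $P$ has this property and that $2^{e+r}P$ is integral, with $r>0$. The mod 2 reduction of $2^{e+r}P$ is divisible by $x^r$, $y^r$ and $z^r$, hence by $(xyz)^r$. Subtracting an element of $\Lambda_d$ from $P$ thus lowers $r$. When $r=0$ we have $P\in\Lambda_d$. This proves $K_d^*\subset\Lambda_d$.

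The sum of the $K_d^*$ is closed under multiplication by $x$ and $y$. So for the other inclusion it suffices to show $(xyz)^t/2^{e+t}\in K_{3t}^*$, which we do by induction on $t$. Theorem~\ref{order} gives $P\in K_{3t}^*\subset\Lambda_{3t}$ such that $2^{e+t-1}P$ is not integral. Write $P$ in terms of the generators of $\Lambda_{3t}$. The coefficient of $(xyz)^t/2^{e+t}$ must be a unit, and all other generators lie in $K_{3t}^*$ by induction.
\end{proof}

\begin{proposition}\label{general}
Let $i,j,t\ge0$ satisfy $i+j>t$ and $\nu\binom{i+j}{i}<e+t$. Then there is no $\Z_{2^e}$-biequivariant map
$$S^{2(i+t)+1}\times S^{2(j+t)+1}\to S^{2(i+j-t)-1}.$$
\end{proposition}

\begin{proof}
Put $p=i+t$, $q=j+t$ and $N=i+j-t$. Let $B=L^{2p+1}(2^e)\times L^{2q+1}(2^e)$, with standard line bundles $\lambda_1,\lambda_2$ and $BP$-Euler classes $x,y$. After conjugating its second variable, a map as in the statement is a nowhere zero section of $N(\lambda_1\otimes\bar\lambda_2)$. Hence $(x\ominus y)^N$, and so $z^N$, vanishes in $BP^*(B)$.

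Consider the circle bundles $B\to L^{2p+1}(2^e)\times\CP^q\to\CP^p\times\CP^q$. Their Gysin sequences show that the second map is onto in even-dimensional cohomology, and that the kernel for the composite is generated by $[2^e](x)$ and $[2^e](y)$. Thus
$$z^N\in\big(x^{p+1},y^{q+1},[2^e](x),[2^e](y)\big).$$
It follows that $\xi=z^N[p,q]\in V_{3t}$ vanishes in $M_e$. But $\langle(xyz)^t,\xi\rangle=\pm\binom{i+j}{i}$ is not divisible by $2^{e+t}$, contrary to Theorem~\ref{criterion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Take $i=m$, $j=m-1$ and $t=\alpha(m)-e$. Then $\nu\binom{2m-1}{m}=\alpha(m)-1<e+t$, and Proposition~\ref{general} gives $b(m+t,e)\ge2m-t-1$.
\end{proof}

\section{On the Euler class in stable cohomotopy}\label{euler}

Let $\xi$ be a real vector bundle of rank $r$ over a complex $B$. Its stable cohomotopy Euler class $\gamma(\xi)\colon B^{-\xi}\to S^0$ is induced by the zero section, and is natural and multiplicative. For finite $B$ we view it in $\pi_0D(B^{-\xi})$, where $D$ is Spanier-Whitehead duality. If $\dim B<2(r-1)$, then $\xi$ has a nowhere zero section if and only if $\gamma(\xi)=0$; see~\cite[Part~II, Section~4]{CJ}. Constructing equivariant maps by showing that such a class vanishes is the method of Stolz~\cite{St}.

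Let $\lambda_1,\lambda_2$ be the two projection characters of $S^1\times S^1$, and put $\lambda_3=\lambda_1\otimes\lambda_2$. The same symbols denote the associated line bundles and the restrictions to $G=\Z_{2^e}\times\Z_{2^e}$. A biequivariant map to $S^{2N-1}$ amounts to a nowhere zero section of $N\lambda_3$ over a product of lens spaces. We show first that its Euler class has high mod 2 Adams filtration, and then that classes of such filtration die.

\begin{theorem}\label{filtration}
Let $N\ge1$ and $a,s\ge0$, and suppose that $2^s$ divides $\binom Ni$ whenever $N-a\le i\le a$. Then the Euler class of $N\lambda_3$ over $\CP^a\times\CP^a$ has Adams filtration at least $s$.
\end{theorem}

From now on spectra are 2-local and cohomology has coefficients in $\F_2$. Unless it is called genuine, a $G$-spectrum is just a spectrum with an action of $G$. It is called finite, or connective, if its underlying spectrum is. For a representation $V$ there is a cofiber sequence
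\begin{equation}\label{cof}
S^{-V}\longrightarrow S^0\longrightarrow D(S(V)_+)\longrightarrow\Sigma S^{-V},
\end{equation}
whose first map we call the Euler map. Put $W=\lambda_1\oplus\lambda_2\oplus\lambda_3$.

\begin{theorem}\label{vanishing}
There is an integer $c_1=c_1(e)\ge1$ with the following property. Let $X$ be a connective finite $G$-spectrum, $n\ge0$ and $k\ge c_1(n+1)$. Then the Euler map
$$\pi_n\big((X\wedge S^{-kW})_{hG}\big)\to\pi_n(X_{hG})$$
kills every element of Adams filtration at least $n/6+c_1$.
\end{theorem}

\section{Proof of Theorem~\ref{filtration}}

We imitate the proof, by repeated squaring, of the divisibility of the coefficients of $(x+y)^N$. Three indices will record divisibility by $x$, divisibility by $y$, and Adams filtration. For the last one we use truncated cosimplicial resolutions, as in~\cite{GIKR}, because these have commutative pairings.

\medskip\noindent{\bf Step 1 (the filtration).} Let $B=\CP^\infty\times\CP^\infty$ and
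$$B_{i,j}=(\CP^{i-1}\times\CP^\infty)\cup(\CP^\infty\times\CP^{j-1}),$$
with $\CP^{-1}$ empty. Put $Z_N(i,j)=B^{-N\lambda_3}/B_{i,j}^{-N\lambda_3}$. Let $H^\bullet=(H\F_2)^{\wedge(\bullet+1)}$, a cosimplicial commutative ring spectrum. Define a contravariant functor on the poset $\N^3$ by
$$\Gamma_N(i,j,h)=\Tot\,\tau_{\ge h}\Map(Z_N(i,j),H^\bullet).$$
We call $h$ the height. The Euler class gives an element $\gamma_N\in\pi_0\Gamma_N(0,0,0)$.

Choose a cellular map $\delta\colon\CP^\infty\to\CP^\infty\times\CP^\infty$ with a homotopy to the diagonal. Used in both factors of $B$, it induces compatible maps
$$Z_{N+N'}(i+i',j+j')\to Z_N(i,j)\wedge Z_{N'}(i',j').$$
The Whitehead tower is lax symmetric monoidal, so we obtain pairings
\begin{equation}\label{pairing}
\Gamma_N(p)\wedge\Gamma_{N'}(p')\to\Gamma_{N+N'}(p+p'),
\end{equation}
natural in $(p,p')$, with $\gamma_N\gamma_{N'}=\gamma_{N+N'}$.

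For $N=N'$ the pairing is commutative up to a homotopy of natural transformations. Indeed, the homotopy through the diagonal from $\delta$ to its transpose can be deformed, relative to its ends, to a cellular one. This preserves skeleta, since all cells are even-dimensional. Also, the interchange of the two summands of $N\lambda_3\oplus N\lambda_3$ is joined to the identity by a path in $U(2N)$.

For an upper set $J\subset\N^3$, let $\Gamma_N(J)$ be the homotopy colimit of $\Gamma_N$ over $J$. This construction, for any functor on a poset, takes the square formed by two upper sets, their intersection and their union to a homotopy pushout. In particular, for upper sets $J'\subset J$, the cofiber $\Gamma_N(J)/\Gamma_N(J')$ depends only on $J\setminus J'$. Furthermore:
\begin{itemize}
\item[(i)] A partition of $J\setminus J'$ into mutually incomparable subsets splits the cofiber as a wedge.
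\item[(ii)] If $J\setminus J'$ has constant height $h$, the cofiber is an $H\F_2$-module.
\end{itemize}
For (ii), note that the cofiber is then formed by colimits from the diagram $\Gamma_N(i,j,h)/\Gamma_N(i,j,h+1)$. This diagram is the totalization of the Eilenberg-Mac\,Lane spectra of a diagram of cosimplicial $\F_2$-vector spaces.

\medskip\noindent{\bf Step 2 (reduction to squaring).} Let $J_N$ be the upper set generated by the points $\big(u,N-u,\nu\binom Nu\big)$ with $0\le u\le N$. We claim that
\begin{equation}\label{lift}
\gamma_N\text{ lifts to }\pi_0\Gamma_N(J_N).
\end{equation}

For $N=1$, the spectrum $\Gamma_1(J_1)$ is the pushout of $\Gamma_1(1,0,0)$ and $\Gamma_1(0,1,0)$ along $\Gamma_1(1,1,0)$. Since all cells are even, the corresponding Mayer-Vietoris sequence is short exact in each cosimplicial degree. The pushout therefore commutes with $\tau_{\ge0}$, and
$$\Gamma_1(J_1)\simeq\Tot\,\tau_{\ge0}\Map(B^{-\lambda_3}/\mathrm{pt}^{-\lambda_3},H^\bullet).$$
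The Euler class is null over a point, so~(\ref{lift}) holds for $N=1$.

The identity
$$\tbinom{N+N'}{N}\tbinom Nu\tbinom{N'}{u'}=\tbinom{N+N'}{u+u'}\tbinom{u+u'}{u}\tbinom{N+N'-u-u'}{N-u}$$
shows that
\begin{equation}\label{JJ}
J_N+J_{N'}+\big(0,0,\nu\tbinom{N+N'}{N}\big)\subset J_{N+N'}.
\end{equation}
So~(\ref{lift}) passes from $N$ and $N'$ to $N+N'$ when their binary expansions are disjoint. It remains to pass from $N$ to $2N$ when $N$ is a power of 2.

\medskip\noindent{\bf Step 3 (squaring).} Let $g\in\pi_0\Gamma_N(J_N)$ lift $\gamma_N$, and put $J=(J_N+J_N)\cup J_{2N}$. It suffices to show that $g^2$ vanishes in $C=\Gamma_{2N}(J)/\Gamma_{2N}(J_{2N})$. Since $\nu\binom{2N}N=1$, (\ref{JJ}) shows that points of $J\setminus J_{2N}$ of different heights are incomparable. By (i) and (ii), $2\pi_0C=0$.

For $p\in J_N$, let $I(p)$ be the smallest interval containing all $u\in\{0,\ldots,N\}$ with $\big(u,N-u,\nu\binom Nu\big)\le p$. If $I(p)$ meets $I(p')$, then an endpoint $u$ of one of them, say of $I(p')$, lies in the other. In that case
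$$p+p'\ge(u,N-u,0)+\big(u,N-u,\nu\tbinom Nu\big)=\big(2u,2N-2u,\nu\tbinom{2N}{2u}\big),$$
so $p+p'\in J_{2N}$. Hence the set of pairs $(p,p')\in J_N\times J_N$ with $p+p'\notin J_{2N}$ falls into two parts, according as $I(p)$ lies to the left or to the right of $I(p')$. The parts are mutually incomparable, because $I(p)$ grows with $p$, and transposition interchanges them.

Apply (i) to the external square of $\Gamma_N$. The map $\Gamma_N(J_N)\wedge\Gamma_N(J_N)\to C$ then factors through a quotient $C_+\vee C_-$ whose summands are interchanged by the transposition $T$. As $g\wedge g$ is $T$-invariant, its image there has the form $(g_+,Tg_+)$. By commutativity of~(\ref{pairing}), $g_+$ and $Tg_+$ have the same image in $\pi_0C$. Thus the image of $g^2$ lies in $2\pi_0C=0$, which proves~(\ref{lift}).

\medskip\noindent{\bf Step 4 (conclusion).} Assume $s\ge1$. Define $\Gamma'_N$ in the same way as $\Gamma_N$, from $B'=\CP^a\times\CP^a$ and the subcomplexes $B'\cap B_{i,j}$. It vanishes on the upper set where $i>a$ or $j>a$. By hypothesis, all other points of $J_N$ have height at least $s$. So~(\ref{lift}) shows that the Euler class over $B'$ comes from
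$$\Gamma'_N(0,0,s)=\Tot\,\tau_{\ge s}\big(H^\bullet\wedge D((B')^{-N\lambda_3})\big).$$
If a cosimplicial spectrum is levelwise $s$-connective, its partial totalization $\Tot_{s-1}$ is 1-connective. Therefore the Euler class vanishes in $\pi_0\Tot_{s-1}\big(H^\bullet\wedge D((B')^{-N\lambda_3})\big)$. This says that its Adams filtration is at least $s$.\qed

\section{Proof of Theorem~\ref{vanishing}}

Let $\mathcal A$ be the mod 2 Steenrod algebra. We use the vanishing theorem of Anderson and Davis~\cite{AD} (see also~\cite{MW}) in the following case. Let $M$ be a finite $\mathcal A$-module with zero Margolis homology for the Milnor operations $Q_0$, $Q_1$ and $P^1_2$. These are the $P^i_j$ with $i<j$ of degree less than 7. Then, for some constant $c$,
\begin{equation}\label{AD}
\Ext_{\mathcal A}^{s,s+n}(M,\F_2)=0\quad\text{for }n\le6s-c.
\end{equation}

The next construction uses Jeff Smith's idempotents~\cite[Appendix~C]{Rav}. Their use for comparing an equivariant complex with its fixed points is due to Kuhn and Lloyd~\cite{KL}.

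\begin{lemma}\label{Y}
Let $E=\Z_2\times\Z_2$, and let $\rho$ be the sum of its three nontrivial real characters. There are a finite $E$-spectrum $Y$ and an integer $r\ge1$ such that
\begin{itemize}
\item[(a)] the Euler map $S^{-r\rho}\to S^0$ factors through $Y$;
\item[(b)] $H^*(Y_{hE})\to H^*(Y)$ is onto;
\item[(c)] $H^*(Y)$ has zero Margolis homology for $Q_0$, $Q_1$ and $P^1_2$.
\end{itemize}
\end{lemma}

\begin{proof}
The irreducible character of $\Sigma_6$ for the partition $(3,2,1)$ has degree 16, and $720/16$ is odd. Its central idempotent $\epsilon$ thus lies in $\Z_{(2)}[\Sigma_6]$. By Schur-Weyl duality, a free $\Z_{(2)}$-module $V$ has $\epsilon V^{\otimes6}\ne0$ exactly when its rank is at least 3. By reduction, the same holds over $\F_2$.

Let $P_{\mathbb R}=\P^4$ and $P_{\mathbb C}=\CP^4$ be the projective spaces of $\mathbb R^2\oplus\rho$ and of its complexification, where $E$ acts trivially on $\mathbb R^2$. Each fixed set consists of a projective line, on which we put the base point, and three isolated points. In genuine 2-local $E$-spectra form the compact object
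$$Y'=\epsilon P_{\mathbb R}^{\wedge6}\wedge\epsilon P_{\mathbb C}^{\wedge6}.$$
The tautological line bundles are equivariant, so (b) holds for both projective spaces. It passes to smash products and retracts, hence to $Y'$.

The operations $Q_0,Q_1$ are nonzero on $\tilde H^*(\P^4)$, and $P^1_2$ is nonzero on $\tilde H^*(\CP^4)$. In each of these three cases the cohomology is $V=V'\oplus V''$ over the exterior algebra on the operation, with $V'$ free and $\dim V''=2$. The $Q_i$ are derivations. The reduced coproduct of $P^1_2$ is $Q_1\otimes Q_1$, so $P_2^1$ is a derivation on any tensor product of two modules one of which is evenly graded. Hence $V^{\otimes6}$ is, $\Sigma_6$-equivariantly, the sum of $(V'')^{\otimes6}$ and a free module. As $\epsilon$ kills the first summand, $\epsilon V^{\otimes6}$ is free. It stays free on tensoring with the cohomology of the other smash factor. So (c) holds for $Y'$.

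The geometric fixed point spectrum of each smash factor of $Y'$ has $\epsilon(S^0\vee S^0\vee S^0)^{\wedge6}$ as a retract, and this is a nonzero wedge of copies of $S^0$. Thus $S^0$ is a retract of $\Phi^EY'$. For compact genuine $E$-spectra $X,X'$ we have
$$[\Phi^EX,\Phi^EX']=\varinjlim_j\,[X,S^{j\rho}\wedge X']^E.$$
So, for suitable $j$ and $r$, there are maps $S^0\to S^{j\rho}\wedge Y'\to S^{r\rho}$ whose composite is the standard inclusion. Take $Y=S^{(j-r)\rho}\wedge Y'$. This gives (a), and (b) and (c) are preserved by the Thom isomorphism.
\end{proof}

Let $\mathbb I$ be the fiber of $S^0\to H\F_2$, a connective spectrum of finite type. For a subgroup $K\le G$ and a $K$-spectrum $X$, write
$$\pi_{n,s}(X)=\pi_n(\mathbb I^{\wedge s}\wedge X_{hK}),\qquad s\ge0.$$
The image of this group in $\pi_n(X_{hK})$ consists of the elements of Adams filtration at least $s$.

\begin{lemma}\label{Yline}
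Let $K$ act on $Y$ through a homomorphism $K\to E$. There is a constant $c$ such that $\pi_{n,s+1}(X\wedge Y)\to\pi_{n,s}(X\wedge Y)$ is zero for all connective finite $K$-spectra $X$ and all $n\le6s-c$.
\end{lemma}

\begin{proof}
Put $Z=(X\wedge Y)_{hK}$. By Lemma~\ref{Y}(b) and the Leray-Hirsch theorem, $H^*(Y_{hK})$ is free over $H^*(BK)$, and
$$H^*(Z)=H^*(X_{hK})\otimes_{H^*(BK)}H^*(Y_{hK}).$$
Filter the first factor by degree. This filters $H^*(Z)$ by $\mathcal A$-submodules whose quotients are sums of nonnegative suspensions of $H^*(Y)$. So~(\ref{AD}) holds for $H^*(Z)$, with the constant of $H^*(Y)$.

In the stated range, then, the Adams $E_2$-term of $Z$ is zero in stem $n$ and filtrations at least $s$. By exactness of the derived couple, the image of $\pi_{n,s+1}$ in $\pi_{n,s}$ equals that of $\pi_{n,s+j}$ for every $j\ge1$. This image therefore has infinite Adams filtration in $\pi_n(\mathbb I^{\wedge s}\wedge Z)$. It is zero because $\mathbb I^{\wedge s}\wedge Z$ is bounded below and of finite type.
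\end{proof}

Let $U$ be the sum of those complex characters of $G$ that are nontrivial on the subgroup $\Z_2\times\Z_2$. Then $U^K\ne0$ exactly when $K$ is cyclic. The next proof combines the subgroup induction of Quillen and Venkov~\cite{QV} with the treatment of vanishing lines in~\cite{HPS}.

\begin{lemma}\label{noncyclic}
For each $K\le G$ there is an integer $c\ge1$ such that
$$\pi_{n,s+c}(X\wedge S^{-cU})\to\pi_{n,s}(X)$$
is zero for all connective finite $K$-spectra $X$ and all $n\le6s-c$.
\end{lemma}

\begin{proof}
Call a finite $K$-spectrum $C$ \emph{good} if the statement holds with $C\wedge X$ in place of $X$, for a constant depending on $C$. Good spectra are closed under suspension and desuspension. They are also closed under extension. To see this, let $C'\to C\to C''$ be a cofiber sequence whose ends are good with constants $c'$ and $c''$. Apply the statement for $C''$ to a connective suspension of $X\wedge S^{-c'U}$. If $6s-n$ is large enough in terms of $c'$ and $c''$, it shows that the image of
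$$\pi_{n,s+c'+c''}(C\wedge X\wedge S^{-(c'+c'')U})\to\pi_{n,s+c'}(C\wedge X\wedge S^{-c'U})$$
comes from $C'$. That image then dies in $\pi_{n,s}(C\wedge X)$.

We show that $S^0$ is good by induction on $|K|$. If $K$ is cyclic, the Euler map of $U$ is null. Otherwise choose a surjection $K\to E$. The spectrum $C=D(S(r\rho)_+)$ is built from finitely many cells $\Sigma^{-i}K/K'_+$ with $K'\ne K$. Since $(K/K'_+\wedge X)_{hK}=X_{hK'}$, induction shows that $C$ is good, say with constant $c'$. By~(\ref{cof}), for $n\le6s-c'$ the image of
$$\pi_{n,s+1+c'}(X\wedge S^{-c'U})\to\pi_{n,s+1}(X)$$
comes from $X\wedge S^{-r\rho}$, and hence from $X\wedge Y$. By Lemma~\ref{Yline} it dies in $\pi_{n,s}(X)$ once $6s-n$ exceeds a constant.
\end{proof}

Cyclic subgroups are handled by the Euler map of $W$, with no assumption on filtration.

\begin{lemma}\label{cyclic}
Let $C$ be a $G$-spectrum built from finitely many cells $\Sigma^iG/K_+$ with $K$ cyclic. There is an integer $c$ such that, for all connective $G$-spectra $X$, all $n\ge0$ and all $k\ge c(n+1)$, the map
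$$(C\wedge X\wedge S^{-kW})_{hG}\to(C\wedge X)_{hG}$$
is zero on homotopy groups in degrees at most $n$.
\end{lemma}

\begin{proof}
The property is preserved by suspension and desuspension. It is preserved by extensions as in the previous proof: take $k'=c'(n+1)$, and apply the property of $C''$ to $\Sigma^{6k'}X\wedge S^{-k'W}$ in degrees at most $n+6k'$. So we may take $C=G/K_+$ and work with $K$-spectra. If $K$ is trivial, the Euler map is null.

Otherwise, the involution of $K$ acts trivially on exactly one of $\lambda_1,\lambda_2,\lambda_3$. Call that character $\lambda'$, and let $\lambda$ be one of the other two. Then $\lambda$ is faithful on $K$, and $\lambda'$ is a positive even power of $\lambda$. The corresponding power map $S^\lambda\to S^{\lambda'}$ gives a $K$-map $u\colon S^{\lambda-\lambda'}\to S^0$ of even degree. The Euler map of $\lambda'$ factors through $u$.

The $(1+2^e)$-th power map $\psi$ of $S^\lambda$ is also $K$-equivariant, and it fixes $0$ and $\infty$. So the Euler map of $\lambda$ factors through $Z=S^{-\lambda}\wedge\mathrm{fiber}(\psi-1)$, whose underlying spectrum is a mod $2^e$ Moore spectrum with cells in dimensions $-1$ and $0$. Altogether, for $k\ge1$, the Euler map $X\wedge S^{-kW}\to X$ factors through
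$$u^k\colon X\wedge Z\wedge S^{k(\lambda-\lambda')}\to X\wedge Z.$$

The underlying homotopy groups of $X\wedge Z$ are killed by $4^e$, so $u^{2e}$ induces zero on them. A $K$-map that is zero on homotopy groups lifts, on the $j$-connective cover of its source, to the $(j+1)$-connective cover of its target. Hence $u^k$ factors through an $(n+1)$-connective $K$-spectrum when $k\ge2e(n+2)$. Homotopy orbits preserve connectivity, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{vanishing}]
Let $c_0$ be the constant of Lemma~\ref{noncyclic} for $K=G$. The sphere $S(c_0U)$ has cyclic isotropy groups, so Lemma~\ref{cyclic} applies to $C=D(S(c_0U)_+)$. Let $c_1\ge2c_0$ be at least the resulting constant.

An element of Adams filtration $s\ge n/6+c_1$ lifts to $\pi_{n,s}(X\wedge S^{-kW})$. By Lemma~\ref{cyclic}, applied to $\mathbb I^{\wedge s}\wedge X$, its image in $\pi_{n,s}(X)$ vanishes in $\pi_{n,s}(C\wedge X)$. By~(\ref{cof}) that image comes from $\pi_{n,s}(X\wedge S^{-c_0U})$. Since $n\le6(s-c_0)-c_0$, it dies in $\pi_{n,s-c_0}(X)$, and so in $\pi_n(X_{hG})$.
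\end{proof}

\section{Proof of Theorem~\ref{upper}}\label{pfupper}

With $c_1$ as in Theorem~\ref{vanishing}, put $c=12c_1+4$ and $d=3s-3c_1-4$. If $d\le0$, the result follows from $b(n,e)\le2n$. Assume $d>0$, and set
$$N=2n-d,\qquad k=c_1(2d+3).$$
Then $d+2k\le cs$. As $\alpha(0)=0$, the hypothesis forces $n>cs$, and so $N>n+2k$.

Write $B_a=L^{2a+1}(2^e)\times L^{2a+1}(2^e)$, and let $\gamma(a,N)$ be the Euler class of $N\lambda_3$ over $B_a$. We will show $\gamma(n,N)=0$. Since $\dim B_n=4n+2<2(2N-1)$, this yields a biequivariant map to $S^{2N-1}$, so that $b(n,e)<N\le2n-3s+c$. The class vanishes on the $G$-cover of $B_n$, where the bundle is trivial. It is therefore 2-power torsion, and we may work 2-locally.

\medskip
We first check that $\gamma(n+k,N-k)$ has Adams filtration at least $s-1$. Let $i\le j\le n+k$ with $i+j=N-k$. Then $i\ge n-d-2k$, so $\alpha\ge s$ on $[i,j]$. If $i<j$, form $m\in[i,j]$ from $j$ by setting to zero all digits below the highest one in which $i$ and $j$ differ. Then $i$ and $j$ have at least $\alpha(m)-1\ge s-1$ ones in common positions. The same bound holds if $i=j$. Each common one produces a carry, so $\nu\binom{i+j}{i}\ge s-1$ by Kummer's theorem. Now apply Theorem~\ref{filtration} and pull back to $B_{n+k}$.

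\medskip
Next we pass to homotopy orbits. Consider
$$T(a,N)=D\big(S((a+1)\lambda_1)_+\big)\wedge D\big(S((a+1)\lambda_2)_+\big)\wedge S^{N\lambda_3}.$$
This is built from finitely many free $G$-cells, so the norm map gives a natural equivalence $T(a,N)_{hG}\simeq T(a,N)^{hG}=D(B_a^{-N\lambda_3})$. Put
$$X=\Sigma^{2d+4}S^{N\lambda_3-(n+1)(\lambda_1+\lambda_2)},$$
whose underlying spectrum is $S^0$. The boundary maps in~(\ref{cof}) give a commutative square
$$\begin{CD}
T(n+k,N-k)@>>>\Sigma^{-2d-2}X\wedge S^{-kW}\\
@VVV @VVV\\
T(n,N)@>{\partial}>>\Sigma^{-2d-2}X.
\end{CD}$$
The right map is the Euler map. The left map is restriction followed by multiplication by the Euler class of $k\lambda_3$, so it takes $\gamma(n+k,N-k)$ to $\gamma(n,N)$. Since $s-1=(2d+2)/6+c_1$, Theorem~\ref{vanishing} shows $\partial\gamma(n,N)=0$.

The underlying spectrum of the fiber of $\partial$ has cells only in the positive dimensions $2N-2n-1$ and $2N$. So $\partial$ is injective on $\pi_0$ of homotopy orbits, and $\gamma(n,N)=0$.\qed

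\begin{proof}[Proof of Corollary~\ref{sharp}]
(a) Take $n=m+\alpha(m)-e$ and $s=\alpha(m)$. Every $m'$ within $cs$ of $n$ satisfies $|m'-m|<2^{\nu(m)}$, and hence $\alpha(m')\ge\alpha(m)$. So Theorem~\ref{upper} applies.

(b) Let $\ell$ be the number of binary digits of $n$, and put $h=\lceil3\log_2\ell\rceil$. Consider those $n$ at distance more than $\ell^2$ from every multiple of $2^h$. Only a proportion $O(1/\ell)$ of the $\ell$-digit integers fail this condition, so it defines a set of density one. For such $n$ we have $|\alpha(m)-\alpha(n)|\le h$ whenever $|m-n|\le\ell^2$.

For large $n$ in this set, Theorem~\ref{upper} with $s=\max(0,\alpha(n)-h)$ gives
$$b(n,e)\le2n-3\alpha(n)+3h+c.$$
On the other hand, $m=n-\alpha(n)-h$ satisfies $m+\alpha(m)\le n$, so
$$b(n,e)\ge b(m+\alpha(m)-1,1)\ge2m-\alpha(m)\ge2n-3\alpha(n)-3h.$$
This is the first formula, and~(\ref{TCb}) gives the second. With $e=1$, (\ref{TCImm}) gives the third in odd dimensions. In even dimensions use $\Imm(\P^{2n-1})\le\Imm(\P^{2n})\le\Imm(\P^{2n+1})$, with both $n-1$ and $n$ in the set above.
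\end{proof}

\appendix
\section{Comparison with earlier lower bounds}

Put $t=\alpha(m)-e$. Davis's $K$-theoretic bound~\cite[Section~1]{D14} states that, for $e\ge2$ and $0\le t<e$,
\begin{equation}\label{ku}
b(m+2^t-1,e)\ge2m-2^t.
\end{equation}
Theorem~\ref{lower} reads $b(m+t,e)\ge2m-t-1$, with no upper restriction on $t$. The two agree for $t\le1$, the case $t=1$ being the theorem of~\cite{GVW}. For $t\ge2$, Theorem~\ref{lower} gives a larger bound on a smaller lens space. For instance, when $\alpha(m)\ge4$ it replaces
$$\TC(L^{2m+7}(2^{\alpha(m)-2}))\ge4m-8\quad\text{by}\quad\TC(L^{2m+5}(2^{\alpha(m)-2}))\ge4m-6.$$

The gain persists if~(\ref{ku}) is also applied to other integers $m'$ and combined with monotonicity in the dimension. Suppose $2\le t<e$, let $2^t$ divide $m$, and consider $b(m+t,e)$. Every $m'$ with $|m'-m|<2^t$ has $\alpha(m')\ge\alpha(m)$. So for $m'\ge m$, (\ref{ku}) concerns too large a lens space, and for $m'<m$ it yields at most $2m-2^t-2$. Theorem~\ref{lower} exceeds this by $2^t-t+1$.

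\end{document}
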